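# Mean Hausdorff dimension of self-similar and self-affine systems with arbitrary overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukamoto bounded the mean Hausdorff dimension of self-similar systems from above, and computed it for carpet systems built on an integer grid. We compute it with no separation or arithmetic assumption, for every finite digit set, every subshift, and every contracting matrix with a cyclic vector. This gives an exact overlaps theorem for mean dimension, and extends both carpet formulas to all real bases $a>b>1$. We also extend his theorem on invariant subsets of the infinite dimensional torus to non-conformal maps.

## 1. Introduction

### Setting

Let $\mathbb N=\{0,1,\dots\}$. Let $\Lambda\in GL_r(\mathbb R)$ have spectral radius less than $1$, let $D\subset\mathbb R^r$ be finite, and let $\Omega\subset D^{\mathbb N}$ be a nonempty subshift, with shift $\sigma$. Linear maps act on sequences coordinatewise. The associated *self-affine system* is
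$$X=X(\Lambda,\Omega)=\Big\{\sum_{k\ge0}\Lambda^k\omega_k:\ \omega_k\in\Omega\Big\},\qquad d(x,y)=\sum_{l\ge0}2^{-l-1}|x(l)-y(l)|.$$

Put $d_N(x,y)=\max_{l<N}d(\sigma^lx,\sigma^ly)$. Let $\dim_H(X,d_N,\varepsilon)$ be the supremum of those $s\ge 0$ for which every countable cover by sets $E_j$ of $d_N$-diameter less than $\varepsilon$ satisfies $\sum(\operatorname{diam}E_j)^s\ge1$. The upper mean Hausdorff dimension is
$$\overline{\mathrm{mdim}}_HX=\lim_{\varepsilon\to0}\limsup_{N\to\infty}\frac{\dim_H(X,d_N,\varepsilon)}N,$$
and the lower one uses $\liminf$. The upper and lower metric mean dimensions are the upper and lower limits, as $\varepsilon\to0$, of $\lim_N\log\#(X,d_N,\varepsilon)/(N\log(1/\varepsilon))$, where $\#$ is the covering number. Writing $\mathrm{mdim}_H$ or $\mathrm{mdim}_M$ asserts that the upper and lower values agree.

### Known results

Tsukamoto [T] proved three theorems.

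1. A closed subset of $\mathbb T^{\mathbb N}$ invariant under $\sigma$ and $\times b$ has both dimensions equal to its $\mathbb N^2$-entropy divided by $\log b$ (Theorem 3.1).
2. For $r=1$ and $\Lambda=c\in(0,1)$, even with infinitely many digits, $\mathrm{mdim}_HX=\mathrm{mdim}_MX\le h_{\rm top}(\Omega)/\log(1/c)$ (Theorem 4.3). He obtained equality for $D=\{0,\dots,a-1\}$ and $1/c\ge a$, and left overlapping $\beta$-expansions aside (Example 4.5).
3. He computed both dimensions for $\Lambda=\mathrm{diag}(1/a,1/b)$, with integers $a\ge b\ge2$ and $D=\{0,\dots,a-1\}\times\{0,\dots,b-1\}$ (Theorem 5.3).

Huo [Hu] extended the third theorem to integer grids in $\mathbb R^r$, and Li and Luo [LL] gave versions of Tsukamoto's results for amenable groups. Liu, Pessil, Shi and Śpiewak [LPSS] expressed the mean Hausdorff dimension of a full shift in terms of its alphabet. This reduces the case $\Omega=D^{\mathbb N}$ to a finite dimensional problem. I know of no earlier formula for general subshifts with general overlaps.

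In finite dimension, Hochman [H1] treated exponentially separated self-similar measures on the line. The exact overlaps conjecture on the line was recently proved by OpenAI [O] and by Kittle and Kogler [KK]. The latter also report an extension to similarities of $\mathbb R^d$ with virtually solvable rotation group. Rapaport [R] treated diagonal self-affine sets with no exact overlaps in any coordinate.

These results do not apply directly to $X$. In mean dimension the number $N$ of coordinates tends to infinity before the scale tends to zero. Moreover, on $N\ge2$ coordinates the linear part has a continuum of invariant subspaces.

### New results

Call $\Lambda$ *cyclic* if its minimal and characteristic polynomials agree. Equivalently, its lattice $\mathcal L$ of invariant subspaces is finite. Cyclic matrices form an open dense set, which contains all matrices with distinct eigenvalues.

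Let $\chi_1<\dots<\chi_p$ be the values of $-\log|\lambda|$ over the eigenvalues $\lambda$ of $\Lambda$. Let $\mathbb R^r=E_1\oplus\dots\oplus E_p$ be the corresponding invariant splitting. Put
$$F_i=\bigoplus_{j>i}E_j,\qquad \alpha_i=\frac1{\chi_i}-\frac1{\chi_{i+1}}\quad(\chi_{p+1}=\infty).$$
For $V\in\mathcal L$, let $\pi_V:\mathbb R^r\to\mathbb R^r/V$ be the quotient map and $\chi(V)=-\log|\det\Lambda|_V|$. For a function $h:\mathcal L\to\mathbb R$ define
$$\Psi_i(h)=\min_{V\in\mathcal L,\ V\supset F_i}\{h(V)+\chi(V)-\chi(F_i)\},\qquad \Psi(h)=\sum_{i=1}^p\alpha_i\Psi_i(h).$$

The sumset $\Omega_n=\Omega+\Lambda\Omega+\dots+\Lambda^{n-1}\Omega$ is a subshift on a finite alphabet, and $X=X(\Lambda^n,\Omega_n)$. Let $M(\Omega_n)$ be its set of invariant probability measures. For $\nu\in M(\Omega_n)$ put $h_\nu(V)=h(\pi_V\nu)$, the Kolmogorov–Sinai entropy of the image measure. Set
$$\delta_n=\max_{\nu\in M(\Omega_n)}\Psi(h_\nu/n).$$
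The maximum exists by upper semicontinuity of entropy. These entropies record only exact coincidences between finite sums.

We say there are *no exact overlaps* if, for every $V\in\mathcal L$ and every $n$, the map $(t_k)\mapsto\sum_{k<n}\Lambda^kt_k$ is injective on $(\pi_VD)^n$. Different digits are allowed to have the same projection.

**Theorem A.** *If $\Lambda$ is cyclic, then*
$$\mathrm{mdim}_HX=\inf_n\delta_n.$$
*Whenever $n\ge2$ and $\Lambda^n$ is cyclic, in particular for all large primes $n$,*
$$0\le\delta_n-\mathrm{mdim}_HX\le C(\Lambda,D)\frac{\log n}n.$$
*If there are no exact overlaps, then $\mathrm{mdim}_HX=\delta_1$.*

Take $r=1$, and use the variational principle and Tsukamoto's equality $\mathrm{mdim}_H=\mathrm{mdim}_M$. This gives the following.

**Corollary B (self-similar systems).** *For every $c\in(0,1)$, finite $D\subset\mathbb R$ and nonempty subshift $\Omega\subset D^{\mathbb N}$,*
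$$\mathrm{mdim}_HX=\mathrm{mdim}_MX=\min\Big\{1,\ \lim_{n\to\infty}\frac{h_{\rm top}(\Omega_n)}{n\log(1/c)}\Big\}.$$
*Without exact overlaps this equals $\min\{1,h_{\rm top}(\Omega)/\log(1/c)\}$.*

For example, for integer digits the last formula holds for every transcendental $c$.

Finiteness of $D$ cannot be dropped. Let $c=1/5$, $D=\{0\}\cup\{c^j:j\ge0\}$ and $\Omega=D^{\mathbb N}$, so that every $h_{\rm top}(\Omega_n)$ is infinite. Each coordinate of a point of $X$ is within $O(mc^m)$ of a sum of at most $m$ terms from $\{1,c,\dots,c^{m-1}\}$. There are at most $4^m$ such sums, so $\mathrm{mdim}_MX\le\log4/\log5<1$.

**Theorem C (carpets).** *Let $a>b>1$ be real numbers, $\Lambda=\mathrm{diag}(1/a,1/b)$, and $D\subset\mathbb R^2$ any finite set. For $\nu\in M(\Omega_n)$, let $nh,nh_x,nh_y$ be the entropies of $\nu$ and of its two coordinate projections, so that*
$$\Psi_1=\min\{h_y,\log b\},\qquad \Psi_2=\min\{h,\ h_x+\log b,\ h_y+\log a,\ \log ab\}.$$
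*With $\alpha_1=1/\log b-1/\log a$ and $\alpha_2=1/\log a$,*
$$\mathrm{mdim}_HX=\lim_n\max_\nu(\alpha_1\Psi_1+\alpha_2\Psi_2),\qquad \mathrm{mdim}_MX=\lim_n\big(\alpha_1\max_\nu\Psi_1+\alpha_2\max_\nu\Psi_2\big).$$
*Without exact overlaps, both limits equal their $n=1$ terms.*

On an integer grid, $\Psi_1=h_y$ and $\Psi_2=h$, and we recover Tsukamoto's formulas in their variational form. For a new example, let $D=\{(0,0),(1,1)\}$, and suppose neither $a$ nor $b$ is a root of a nonzero polynomial with coefficients $0,\pm1$. With $h=h_{\rm top}(\Omega)$, both dimensions then equal $\min\{h/\log b,\ 1+(h-\log b)/\log a,\ 2\}$.

For integer bases, we can also allow repeated eigenvalues and arbitrary constraints between the levels $\omega_k$.

**Theorem D (invariant sets).** *Let $2\le b_1\le\dots\le b_r$ be integers and $b_{r+1}=\infty$. Let $X\subset(\mathbb T^r)^{\mathbb N}$ be nonempty, closed, and invariant under $\sigma$ and $T=\mathrm{diag}(b_1,\dots,b_r)$. Let $\rho_i$ be the projection onto the first $i$ circle factors. Then*
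$$\mathrm{mdim}_HX=\max_\mu\sum_{i=1}^r\Big(\frac1{\log b_i}-\frac1{\log b_{i+1}}\Big)h(\rho_i\mu;\sigma,T),$$
*where $\mu$ ranges over jointly invariant probability measures on $X$ and $h$ is $\mathbb N^2$-entropy.*

This contains the mean Hausdorff dimension formulas of [T, Theorems 3.1 and 5.3] and of [Hu].

### Conventions

We write $H$ for Shannon entropy and $x|_N$ for the first $N$ terms of a sequence. For a stationary finite-valued process, $h(Y)=\lim H(Y|_N)/N=\inf H(Y|_N)/N$.

We write $[y]$ for the integer part in fixed linear coordinates. Changing coordinates, translating, or adding a bounded random vector changes $H([Y])$ by $O(1)$.

With $\|x\|_N=\max_{l<N}|x(l)|$, we have on $X$
$$\tfrac12\|x-y\|_N\le d_N(x,y)\le\|x-y\|_{N+K}+O(2^{-K}).\tag{1}$$

We use the mass distribution principle in the following form.

**(MD)** *Suppose that, for all large $N$, some measure of mass at least $1/2$ on $X$ gives mass at most $e^{-Nms}$ to every $\|\cdot\|_N$-ball of radius $e^{-m}$, for all integers $m\ge m_0$. If $m_0$ is independent of $N$, then $\underline{\mathrm{mdim}}_HX\ge s$.*

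Indeed, let $0<s'<s$. A set of $d_N$-diameter $t$ has mass at most $(2et)^{Ns}\le\frac12t^{Ns'}$ once $t$ is small, uniformly in $N$.

## 2. An exact overlaps theorem for an arbitrary expanding matrix

**Theorem 2.1.** *Let all eigenvalues of $A\in GL_d(\mathbb R)$ have modulus greater than $1$. Let $\xi_k$ be i.i.d. finitely supported vectors and $W_n=\sum_{k=1}^nA^k\xi_k$. For an invariant subspace $V$ put $\eta(V)=\lim_nH(\pi_VW_n)/n$ and $\chi(V)=\log|\det A|_V|$. Then*
$$\lim_n\frac{H([W_n])}n=\min_V\{\eta(V)+\chi(V)\},$$
*and the minimum is attained.*

The limit defining $\eta$ exists by subadditivity. The scheme of turning unresolved entropy into fluctuations of disjoint blocks comes from [O, KK], and the role of an invariant saturated subspace comes from [H2]. We replace the key inequality of [O, KK] by a logarithmic Sobolev argument in the style of Falik and Samorodnitsky [FS], which works for every $A$.

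*Proof.* The vectors $A^{-n}W_n$ are uniformly bounded. So two values of $W_n$ with the same image under $\pi_V$ differ by an element of $A^n(V\cap B')$, for a fixed ball $B'$. This ellipsoid in $V$ has volume $O(e^{n\chi(V)})$ and axes bounded below. Hence
$$\pi_VW_n\ \text{ determines }[W_n]\text{ up to }O(e^{n\chi(V)})\text{ choices}.\tag{2}$$
This proves the upper bound for every $V$.

It remains to find $V$ with $\liminf H([W_n])/n\ge\eta(V)+\chi(V)$. We use induction on $d$, the case $d=0$ being trivial. If $V=0$ does not work, there is $\kappa>0$ such that
$$H(W_n\mid[W_n])\ge\kappa n\quad\text{for infinitely many }n.\tag{3}$$

Choose a Euclidean norm with $\rho=\|A^{-1}\|<1$. Let $B$ be its closed unit ball and $B_t=A^{-t}B$. For a finitely supported $Y$ with law $\mu$, put
$$\Delta(Y)=\mathbb E\log\frac{\mu(Y+B)}{\mu(Y+B_1)}.$$

**Step 1. There is $\varepsilon>0$ such that, for every $T$, some $t\ge T$ and some $n$ satisfy $\Delta(A^tW_n)\ge\varepsilon$.**

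Take $n$ as in (3), large in terms of $T$. Write $W=W_n$, with law $\mu$. Constants $C,c>0$ in this step do not depend on $T$ or $n$.

Let $I$ be a half-open cube of diameter $1$. For each integer $s\ge T$, take an independent, uniformly translated grid of copies of $I$, and apply $A^{-s}$ to it. Let $\mathcal P_t$ be the common refinement of these partitions for $T\le s\le t$. The cell containing $W$ is $W+Q_t$, where
$$Q_t=\bigcap_{T\le s\le t}A^{-s}(I-U_s)\subset B_t.$$
Here $U_s$ is the position of $A^sW$ in its cube. The $U_s$ are independent and uniform in $I$, and $U=(U_s)$ is independent of the digits. Put
$$\zeta_t=\log\frac{\mu(W+Q_t)}{\mu(W+Q_{t+1})}\ge0,\qquad \mathcal A=\sum_{t\ge T}\mathbb E\zeta_t^2,\qquad \mathcal B=\sum_{t\ge T}\mathbb E\big(\mathbb E[\zeta_t\mid U]^2\big).$$
Only finitely many terms are nonzero. Let $\mathcal F_t$ be generated by all the grids and the $\mathcal P_t$-cell of $W$.

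*A lower bound for $\mathcal A$.* Telescoping and (3) give
$$\sum_t\mathbb E\zeta_t=H(W\mid\mathcal F_T)\ge\kappa n-O_T(1)\ge\kappa n/2.$$
Every probability vector satisfies $\sum q_j\log(1/q_j)\le4\sum q_j\log^2q_j$. To see this, use $\log(1/q_j)\ge\log2$ for entries at most $1/2$, and bound the term of a larger entry by the sum of the other entries. Apply this to the conditional probabilities of the $\mathcal P_{t+1}$-cells given $\mathcal F_t$. We get $\mathcal A\ge\kappa n/8$.

*The influence of one digit.* Fix $k\le n$. Define $\zeta_t^k$ like $\zeta_t$, using the same sets $Q_t$, but with $W^k=W-A^k\xi_k$ and its law $\mu^k$. Given $U$, it does not depend on $\xi_k$.

For each digit $z$, the sequence $P_t(z)=\mathbb P(\xi_k=z\mid\mathcal F_t)$ is a martingale. On $\{\xi_k=z\}$, Bayes' rule gives
$$P_t(z)=\mathbb P(\xi_k=z)\,\frac{\mu^k(W^k+Q_t)}{\mu(W+Q_t)}.$$
Therefore
$$\mathbb E(\zeta_t-\zeta_t^k)^2=\sum_z\mathbb E\Big[P_{t+1}(z)\log^2\frac{P_{t+1}(z)}{P_t(z)}\Big].$$
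The inequality $|\log y|\le|y-1|/\sqrt y$ implies $q'\log^2(q'/q)\le4(\sqrt{q'}-\sqrt q)^2/\sqrt q$ for $q,q'\in(0,1]$. By the martingale property, the term indexed by $z$ is thus at most $8\,\mathbb E\big(\sqrt{P_t(z)}-\sqrt{P_{t+1}(z)}\big)$. Summing over $t$ gives
$$\sum_t\mathbb E(\zeta_t-\zeta_t^k)^2\le8\,|\operatorname{supp}\xi_1|.\tag{4}$$

*A lower bound for $\mathcal B$.* The logarithmic Sobolev inequality for powers of a fixed finite probability space [DS] states that
$$\mathbb E\Big[f^2\log\frac{f^2}{\mathbb Ef^2}\Big]\le C\sum_{k=1}^n\mathbb E\operatorname{Var}_{\xi_k}(f),$$
with $C$ independent of $n$. For $f\ge0$, Jensen's inequality bounds the left side below by $\mathbb Ef^2\log\big(\mathbb Ef^2/(\mathbb Ef)^2\big)$.

Apply this to $\zeta_t$ with $U$ fixed, average over $U$, and sum over $t$. The log-sum inequality and (4) give $\mathcal A\log(\mathcal A/\mathcal B)\le Cn$. Since $\mathcal A\ge\kappa n/8$, it follows that $\mathcal B\ge cn$.

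*An upper bound for $\mathcal B$.* Put $\Delta_s=\Delta(A^sW)\ge0$. By telescoping, $\sum_{s\ge T}\Delta_s\le H(W)\le Cn$.

Let $J_t$ be the least $j\ge1$ with $B_{t+j}\subset Q_{t+1}$. It is a function of $U$. If $J_t>j\ge1$, then some $U_s$ with $s\le t+1$ is within $\rho^{t+j-s}$ of $\partial I$. Hence $\mathbb P(J_t>j)\le C\rho^j$. Also
$$\mathbb E[\zeta_t\mid U]\le\Delta_t+\dots+\Delta_{t+J_t-1}.$$
By Cauchy–Schwarz,
$$\mathcal B\le\sum_{t\ge T}\sum_{j\ge0}\mathbb E[J_t\mathbf 1_{J_t>j}]\,\Delta_{t+j}^2\le C\sum_{s\ge T}\Delta_s^2\le Cn\max_{s\ge T}\Delta_s.$$
Comparing the two bounds for $\mathcal B$ proves Step 1.

**Step 2. Extracting fair coins.**

Let $Y$ have law $\mu$ and $\Delta(Y)\ge\varepsilon$. Put $S=B\setminus B_1$ and
$$\theta(x,y)=\frac{\mu(x)\mu(y)\mathbf 1_S(x-y)}{\max\{\mu(x+B),\mu(y+B)\}}.$$
This is symmetric, and $\sum_y\theta(x,y)\le\mu(x)$. Thus
$$\mu\ge\sum_{x,y}\theta(x,y)\,\tfrac12(\delta_x+\delta_y).\tag{5}$$

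Partitioning space into small cubes shows that $\mathbb E[\mu(Y+2B)/\mu(Y+B_1)]\le C$. Using $\log(1+z)\le\sqrt z$ and Cauchy–Schwarz,
$$\varepsilon^2\le\Big(\mathbb E\sqrt{\frac{\mu(Y+S)}{\mu(Y+B_1)}}\Big)^2\le C\,\mathbb E\frac{\mu(Y+S)}{\mu(Y+2B)}\le C\sum_{x,y}\theta(x,y).$$
So the total weight in (5) is at least $\varepsilon^2/C$.

**Step 3. An invariant subspace of asymptotic periods.**

Let $\mu_{T,n}$ be the law of $\sum_{T<k\le n}A^k\xi_k$. Let $G$ be the set of $v\in\mathbb R^d$ such that
$$\lim_n\|f*\mu_{T,n}*(\delta_v-\delta_0)\|_1=0\quad\text{for all }f\in L^1(\mathbb R^d)\text{ and all }T\ge0.$$
This is a closed subgroup. It suffices to check the condition for large $T$, and $A\mu_{T,n}=\mu_{T+1,n+1}$, so $AG=G$. The identity component of $G$ is an invariant subspace which is open in $G$. Since $A^{-k}v\to0$ for every $v$, that component is all of $G$.

We show that $G\ne0$. By Step 1, there are infinitely many disjoint intervals of indices whose block sums $Y_j=\sum A^k\xi_k$ satisfy $\Delta(Y_j)\ge\varepsilon$. Let $\theta_j$ be the weights from Step 2. By compactness, some $v\in\overline S$, necessarily nonzero, satisfies
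$$\sum_j\theta_j\{(x,y):x-y\in O\}=\infty\quad\text{for every neighbourhood }O\text{ of }v.$$

Sample each $Y_j$ according to (5): first choose a pair or the remainder measure, and then, if a pair was chosen, toss a fair coin. Fix $T$, $m$ and $\gamma>0$. By Borel–Cantelli, with probability tending to $1$ as $n\to\infty$, at least $m$ blocks in $(T,n]$ choose a pair whose difference is within $\gamma/m$ of $v$.

Condition on everything except the first $m$ such coins. The sum is then within $\gamma$ of a constant plus $\mathrm{Bin}(m,\frac12)\,v$. Hence
$$\limsup_n\|f*\mu_{T,n}*(\delta_v-\delta_0)\|_1\le Cm^{-1/2}\|f\|_1+2\sup_{|z|\le\gamma}\|f-f(\cdot-z)\|_1.$$
Letting $m\to\infty$ and $\gamma\to0$ gives $v\in G$.

**Step 4. The induction.**

Write $H_n=H([W_n])$. Take $W_m$, a copy $W_n'$ of $W_n$, a vector $Z$ uniform in $B$, and a vector $Z_G$ uniform in $B\cap G$, all independent. Put
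$$Y=W_n'+A^{-m}(W_m+Z),\qquad Y'=Y+Z_G.$$
All $O(1)$ terms below are independent of $m$ and $n$.

The vector $Y-W_n'$ is bounded, $A^mY$ has the law of $W_{n+m}+Z$, and $[A^mY]$ determines $[Y]$ up to $O(1)$ choices. So
$$H_{n+m}-H_n=H([A^mY]\mid[Y])+O(1).$$

Fix $m$. By the definition of $G$, the total variation distance between $Y$ and $Y'$ tends to $0$ as $n\to\infty$. Given $[Y]$, the variable $[A^mY]$ has $O_m(1)$ possible values, so the conditional entropy is uniformly continuous in total variation. For large $n$ we may therefore replace $Y$ by $Y'$. Conditioning also on $W_n'$ gives
$$H_{n+m}-H_n\ge H([W_m+A^mZ_G])-O(1)\ge H([\pi_GW_m])+m\chi(G)-O(1).$$
For the last inequality, note that $[W_m+A^mZ_G]$ determines $[\pi_GW_m]$ up to $O(1)$ choices. Given $W_m$, each of its values has probability $O(e^{-m\chi(G)})$.

It follows that $\liminf H_n/n\ge\chi(G)+\limsup_mH([\pi_GW_m])/m$. The induction hypothesis on $\mathbb R^d/G$ finishes the proof. ∎

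## 3. Passing to infinitely many coordinates

For $\nu\in M(\Omega)$, let $\omega_k$ be independent with law $\nu$. From now on $W_n=\sum_{k=1}^n\Lambda^{-k}\omega_k$, which is a stationary finite-valued process. Put
$$\eta_\nu(V)=\lim_n\frac{h(\pi_VW_n)}n.$$

**Proposition 3.1.** *If $\Lambda$ is cyclic, then*
$$\liminf_n\frac{h([W_n])}n\ge\min_{V\in\mathcal L}\{\eta_\nu(V)+\chi(V)\}.$$

*Proof.* By Theorem 2.1, the limit $g_L=\lim_nH([W_n]|_L)/n$ exists for each $L$.

*Exchanging the limits.* The conditional entropy of $(\omega_1|_L,\dots,\omega_n|_L)$ given $[W_n]|_L$ is subadditive in $L$. Therefore
$$nh(\nu)-h([W_n])\le\frac1L\big(nH(\omega_1|_L)-H([W_n]|_L)\big).$$
Divide by $n$, let $n\to\infty$, and then let $L\to\infty$. This gives
$$\liminf_n\frac{h([W_n])}n\ge\limsup_L\frac{g_L}L.\tag{6}$$

*The minimizing subspaces are nested.* Let $E=(\mathbb R^r)^*$. Identify $\sum\phi_lu^l\in E[u]$ with the functional $x\mapsto\sum\phi_l(x(l))$. The matrix $\Lambda$ acts on $E[u]$ by transposition, and this action commutes with multiplication by $u$.

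For a finite dimensional $\Lambda$-invariant $U\subset E[u]$, let $U(W_n)$ denote the values on $W_n$ of all functionals in $U$. Put
$$f(U)=\lim_n\frac{H(U(W_n))}n+\log|\det\Lambda|_U|.$$
Stationarity and submodularity of entropy give
$$f(uU)=f(U),\qquad f(U+U')+f(U\cap U')\le f(U)+f(U').$$
In terms of annihilators, Theorem 2.1 says that $g_L=L\chi(\mathbb R^r)+\min f(U)$. The minimum is over invariant spaces of polynomials of degree less than $L$. Let $U_L$ be a minimizer of largest dimension.

Let $U'$ be $U_L$ or $uU_L$. Minimality gives $f(U'\cap U_{L+1})\ge f(U')$, so $f(U'+U_{L+1})\le f(U_{L+1})$. Maximality of the dimension then forces $U'\subset U_{L+1}$. Thus $M=\bigcup_LU_L$ is a $\Lambda$-invariant $\mathbb R[u]$-submodule of $E[u]$.

*Identifying the module.* Over any field, the invariant subspaces of a cyclic matrix are the kernels of the monic divisors of its characteristic polynomial, evaluated at the matrix. Over $\mathbb R(u)$ these divisors still have real coefficients, because $\mathbb R$ is algebraically closed in $\mathbb R(u)$. So the $\mathbb R(u)$-span of $M$ is $V^\perp\otimes\mathbb R(u)$ for some $V\in\mathcal L$. Clearing denominators gives $0\ne q\in\mathbb R[u]$ and $L_0$ such that
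$$qV^\perp\subset U_{L_0},\qquad M\subset V^\perp[u].$$

The second inclusion gives $\log|\det\Lambda|_{U_L}|\ge-L(\chi(\mathbb R^r)-\chi(V))$.

The first gives $u^jqV^\perp\subset U_L$ for $0\le j\le L-L_0$. Solving the linear recurrence defined by $q$, we see that $U_L(W_n)$ and the first $\deg q$ terms of $\pi_VW_n$ determine its first $L-L_0$ terms. Hence
$$H(U_L(W_n))\ge(L-L_0)\,h(\pi_VW_n)-n\deg q\,\log|D|.$$
Altogether $g_L\ge L(\eta_\nu(V)+\chi(V))-O(1)$. Now apply (6). ∎

## 4. Long blocks have few carries

The next lemma handles exact overlaps. The use of algebraic conjugates to control such sums goes back to Garsia [G].

**Lemma 4.1.** *Let $\Lambda\in GL_r(\mathbb R)$, let $D\subset\mathbb R^r$ be finite, and put $D_n=\sum_{k<n}\Lambda^kD$. There is $C$ such that, for all $n\ge2$ and $m\ge1$, the map*
$$(D_n)^m\to\mathbb R^r,\qquad(s_j)\mapsto\sum_{j<m}\Lambda^{nj}s_j$$
*is at most $n^{Cm}$-to-one.*

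*Proof.* Fix the total sum and $s_0,\dots,s_{j-1}$. Two candidates for $s_j$ differ by $\Lambda^nz$, where $z$ has two finite expansions
$$z=\sum_{k=-n}^{-1}\Lambda^ke_k=\sum_{k\ge0}\Lambda^ke_k,\qquad e_k\in D-D.\tag{7}$$
It suffices to show that there are at most $n^C$ such $z$.

Let $t$ act as $\Lambda$. The $\mathbb Q[t^{\pm1}]$-module generated by $D$ is finitely generated over a principal ideal domain. It is therefore isomorphic to $\mathbb Q[t^{\pm1}]^{d_0}\oplus\mathbb Q^{d_1}$, where $t$ acts on the second summand by some $R\in GL_{d_1}(\mathbb Q)$.

The free component of $z$ has coefficients of bounded size and bounded denominator. Its exponents are bounded above by the first expansion in (7), and below by the second. So it has $O(1)$ possible values.

Let $z'\in\mathbb Q^{d_1}$ be the other component. For each place $v$ of $\mathbb Q$, split $\mathbb Q_v^{d_1}$ according to the absolute values of the eigenvalues of $R$.

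- Where they exceed $1$, the first expansion bounds the component of $z'$ uniformly.
- Where they are less than $1$, the second expansion does so.
- Where they equal $1$, the first expansion gives the bound $O(n^{d_1})$ if $v=\infty$. If $v$ is finite it gives $O(1)$, because the powers of $R^{\pm1}$ are bounded on this part and the norm is ultrametric.

At all but finitely many primes, $R^{\pm1}$ and the digits are integral, and hence so is $z'$. Thus $z'$ lies in a fixed lattice and has norm $O(n^{d_1})$. There are polynomially many such vectors. ∎

## 5. The lower bound

**Proposition 5.1.** *Let $\Lambda$ be cyclic. For all $\nu,\nu_1,\dots,\nu_p\in M(\Omega)$,*
$$\underline{\mathrm{mdim}}_HX\ge\Psi(\eta_\nu),\qquad\underline{\mathrm{mdim}}_MX\ge\sum_i\alpha_i\Psi_i(\eta_{\nu_i}).$$

*Proof.* Write $\pi_i=\pi_{F_i}$ and fix a small $\varepsilon>0$. The matrix induced on $\mathbb R^r/F_i$ is cyclic. By Proposition 3.1, for all large $n$,
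$$h([\pi_iW_n])\ge n(\Psi_i(\eta_\nu)-\varepsilon)\qquad(1\le i\le p).\tag{8}$$
Let $Y_1,Y_2,\dots$ be independent copies of $W_n$, and put $x=\sum_{j\ge1}\Lambda^{nj}Y_j\in X$.

Given $m$, say that level $j$ has *type* $i=i(j)$ if
$$\frac m{\chi_{i+1}+\varepsilon}<nj\le\frac m{\chi_i+\varepsilon}.$$
For such $j$ we have $\|\pi_i\Lambda^{-nj}\|=O_\varepsilon(e^m)$. Fix a centre $z$. If $\|x-z\|_N\le e^{-m}$, then on the first $N$ coordinates
$$\pi_iY_j=\pi_i\Lambda^{-nj}\Big(z-\sum_{j'<j}\Lambda^{nj'}Y_{j'}\Big)+O_\varepsilon(1),$$
because the rescaled tail lies in $X$. So, given the earlier levels, the word $[\pi_iY_j]|_N$ is confined to a set of at most $e^{C_\varepsilon N}$ words. The constant $C_\varepsilon$ does not depend on $n$. Fix $n\ge C_\varepsilon/\varepsilon$ satisfying (8).

Let $I_{i,j}$ be minus the logarithm of the probability of the observed word $[\pi_iY_j]|_N$. There are at most $m/(n\chi_1)$ levels with a type. Integrating them out from last to first gives
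$$\mathbb E\Big[\mathbf 1_{\|x-z\|_N\le e^{-m}}\exp\sum_jI_{i(j),j}\Big]\le e^{\varepsilon Nm/\chi_1}.\tag{9}$$

For fixed $i$, the variables $I_{i,j}/N$ are i.i.d., with mean at least $h([\pi_iW_n])$. Their variances are bounded uniformly in $N$, because there are only $e^{O(N)}$ words. Kolmogorov's maximal inequality gives the following bound [T, Lemma 5.9]: the probability that some average of $J\ge J_0$ initial terms differs from the mean by more than $\varepsilon$ is at most $4\operatorname{Var}/(\varepsilon^2J_0)$.

Hence there are $J_0$, independent of $N$, and an event $\Gamma$ of probability at least $1/2$ on which
$$\Big|\sum_{j\le J}(I_{i,j}-\mathbb EI_{i,j})\Big|\le\varepsilon NJ\qquad\text{for all }i\text{ and all }J\ge J_0.$$
By (8), on $\Gamma$ we have $\sum_jI_{i(j),j}\ge Nm(\Psi(\eta_\nu)-O(\varepsilon))$ for all $m\ge m_0$, with $m_0$ independent of $N$. Then (9) gives
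$$\mathbb P\big(\Gamma,\ \|x-z\|_N\le e^{-m}\big)\le e^{-Nm(\Psi(\eta_\nu)-O(\varepsilon))}.$$
The first assertion follows from (MD).

For the second assertion, fix $m$ and draw the levels of type $i$ using $\nu_i$. The same argument bounds the probability of a ball, on an event of probability at least $1/2$, by $\exp\big(-Nm(\sum_i\alpha_i\Psi_i(\eta_{\nu_i})-O(\varepsilon))\big)$. This gives the required lower bound for the covering number at each scale $e^{-m}$. ∎

## 6. The upper bound and the proof of Theorem A

In the next proposition $\Lambda$ need not be cyclic. The functional $\Psi$ may be defined using any finite lattice $\mathcal L$ of invariant subspaces that contains $\mathbb R^r$ and all the $F_i$.

**Proposition 6.1.** $\overline{\mathrm{mdim}}_HX\le\delta_1$.

*Proof.* For a probability vector $q$ on $\Omega|_N$ put $H_q(V)=H(\pi_Vq)/N$. Let $\delta^{(N)}=\max_q\Psi(H_q)$, attained at $q_N$.

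Lift $q_N$ to $\Omega$ and average its first $N$ shifts. By Misiurewicz's argument for the variational principle [W, §8.2], a subsequential limit $\nu$ is invariant and satisfies $h_\nu(V)\ge\limsup H_{q_N}(V)$ along that subsequence, for every $V$. So $\limsup_N\delta^{(N)}\le\delta_1$. It suffices to fix $N$ and prove the bound $\delta^{(N)}$.

**Step 1. Reduction to a chain of subspaces.** Call $w:\mathcal L\to[0,\infty)$ *admissible* if
$$\sum_Vw_V=\frac1{\chi_1},\qquad\sum_{V\not\supset F_i}w_V\le\frac1{\chi_{i+1}}\quad\text{for all }i.$$
Put
$$\Phi(w,q)=\sum_Vw_V\big(H_q(V)+\chi(V)\big)-\sum_i\alpha_i\chi(F_i).$$
The weights obtained by placing mass $\alpha_i$ on some $V_i\supset F_i$, for each $i$, are admissible. The minimum of $\Phi(\cdot,q)$ over their convex hull is $\Psi(H_q)$. Since $\Phi$ is affine in $w$ and concave in $q$, the minimax theorem gives an admissible $w$ with
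$$\max_q\Phi(w,q)\le\delta^{(N)}.\tag{10}$$

Among admissible solutions of (10), choose one maximizing $\sum w_V(\dim V)^2$. Its support is a chain. Otherwise, move a little mass from two incomparable spaces $V,V'$ to $V\cap V'$ and $V+V'$. This preserves admissibility and $\sum w_V\chi(V)$. By submodularity it does not increase $\sum w_VH_q(V)$ for any $q$. It strictly increases $\sum w_V(\dim V)^2$, a contradiction.

Arrange the chain as an increasing right-continuous step function $V(s)$ on $[0,1/\chi_1)$, taking the value $V$ on an interval of length $w_V$. Put $V(s)=\mathbb R^r$ for $s\ge1/\chi_1$.

Choose a basis of each $E_i$ adapted to the flag $V(s)\cap E_i$. For a basis vector $v\in E_i$, put $\chi_v=\chi_i$ and $s_v=\min\{s:v\in V(s)\}$. Admissibility gives $s_v\le1/\chi_v$. Moreover,
$$\sum_Vw_V\chi(V)=\sum_v\chi_v\Big(\frac1{\chi_1}-s_v\Big),\qquad\sum_i\alpha_i\chi(F_i)=\sum_v\chi_v\Big(\frac1{\chi_1}-\frac1{\chi_v}\Big).$$
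Thus (10) reads
$$P+\sum_v(1-\chi_vs_v)\le\delta^{(N)},\qquad\text{where }P=\max_q\sum_Vw_VH_q(V).\tag{11}$$

**Step 2. Counting codes.** Choosing a scale for each point follows [M, KP, T]. Let $q$ attain $P$. For $w_V>0$ and $y\in\Omega|_N$, put $\ell_V(y)=-N^{-1}\log(\pi_Vq)(\pi_Vy)$. Differentiating at $q$ in the direction of the point mass at $y$ gives
$$\sum_Vw_V\ell_V(y)\le P.\tag{12}$$
In particular, all the $\ell_V(y)$ are finite.

Fix $L$ and a sequence $(\omega_k)$ in $\Omega$. Cut $\omega_k|_{LN}$ into $L$ words of length $N$. For real $t\ge0$, let $f_V(t)$ be the average of $\ell_V$ over the words of $\omega_{\lfloor t\rfloor}$. These functions are bounded uniformly in $L$ and in the sequence.

Define the *$m$-code* of the sequence to be $(\pi_{V(k/m)}\omega_k|_{LN})_{0\le k<m/\chi_1}$. If all words are drawn independently from $q$, this code has probability $e^{-LN\,c(m)}$, where
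$$c(m)=\sum_{k<m/\chi_1}f_{V(k/m)}(k)=m\int_0^{1/\chi_1}f_{V(s)}(sm)\,ds+O(1).$$
For bounded $f$,
$$\Big|\int_{m_0}^{m_1}\big(f(sm)-f(m)\big)\frac{dm}m\Big|\le2\|f\|_\infty|\log s|.$$
Since $|\log s|$ is integrable, (12) shows that the logarithmic average of $c(m)/m$ over $[m_0,m_1]$ is at most $P+O(1/m_0)+O(1/\log(m_1/m_0))$. Rounding $m$ changes $c(m)$ by $O(1)$.

So, given $\varepsilon>0$ and a large integer $m_0$, there is $m_1$, independent of $L$, with the following property. Every sequence has an integer $m\in[m_0,m_1]$ with $c(m)\le m(P+\varepsilon)$. For each $m$, at most $e^{LNm(P+\varepsilon)}$ codes satisfy this inequality.

**Step 3. Covering.** Suppose two sequences have the same $m$-code. Each of the first $LN$ coordinates of the difference of their sums has the form $\sum_k\Lambda^kz_k$, with bounded $z_k\in V(k/m)$. Only terms with $k\ge s_vm$ contribute to its $v$-component, which is therefore $O_\varepsilon(e^{-(\chi_v-\varepsilon)s_vm})$.

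Hence, for large $m_0$, the points with a given $m$-code are covered by at most
$$\exp\Big(LNm\Big(\sum_v(1-\chi_vs_v)+O(\varepsilon)\Big)\Big)$$
sets of $\|\cdot\|_{LN}$-diameter at most $e^{-m}$.

By (11), $X$ has a cover containing at most $e^{LNm(\delta^{(N)}+C\varepsilon)}$ such sets for each $m\in[m_0,m_1]$, where $C=C(\Lambda)$. By (1), their $d_{LN-K}$-diameters are at most $2e^{-m}$, with $K$ independent of $L$. For $s=LN(\delta^{(N)}+(C+1)\varepsilon)$, the sum of the $s$-th powers of the diameters is at most
$$2^s\sum_{m\ge m_0}e^{-LNm\varepsilon}<1,$$
once $m_0$ is large, uniformly in $L$. Let $L\to\infty$, then $m_0\to\infty$, and then $\varepsilon\to0$. ∎

**Proof of Theorem A.** Apply Proposition 6.1 to $(\Lambda^n,\Omega_n)$, with the lattice $\mathcal L$ of $\Lambda$. This gives $\overline{\mathrm{mdim}}_HX\le\delta_n$ for every $n$.

The matrix $\Lambda^n$ is cyclic whenever distinct eigenvalues of $\Lambda$ have distinct $n$-th powers, and hence for all large primes $n$. If $\Lambda^n$ is cyclic, then $\Lambda$ is a polynomial in $\Lambda^n$, since the two commute. They then have the same invariant subspaces.

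For such $n\ge2$, take $\nu\in M(\Omega_n)$ and form $\eta_\nu$ for the system $(\Lambda^n,\Omega_n)$. Apply Lemma 4.1, coordinate by coordinate, in each of the finitely many quotients $\mathbb R^r/V$. It gives $\eta_\nu(V)\ge h_\nu(V)-C\log n$. Proposition 5.1 for this system now yields
$$\underline{\mathrm{mdim}}_HX\ge\delta_n-C'\frac{\log n}n.$$

Without exact overlaps, $\eta_\nu=h_\nu$ for every $\nu\in M(\Omega)$, so Proposition 5.1 gives the lower bound $\delta_1$ directly. ∎

*Remark.* Run with a single coordinate, and with Theorem 2.1 in place of Proposition 3.1, the same proof computes the Hausdorff dimension of the ordinary attractor of $\{x\mapsto\Lambda x+t:t\in D\}$ for cyclic $\Lambda$. The value is $\inf_n\max_q\Psi\big(V\mapsto H(\pi_Vq)/n\big)$, where $q$ ranges over probability vectors on $D_n$.

## 7. Proof of Theorem C

All powers of $\Lambda$ are cyclic, so the Hausdorff formula follows from Theorem A. The lower bound for $\underline{\mathrm{mdim}}_M$ follows from Proposition 5.1 and Lemma 4.1 in the same way.

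Put $g_i=\max_{\nu\in M(\Omega)}\Psi_i(h_\nu)$. It remains to prove
$$\overline{\mathrm{mdim}}_MX\le\alpha_1g_1+\alpha_2g_2,\tag{13}$$
since (13) can then be applied to every $(\Lambda^n,\Omega_n)$.

Write $S=(S^x,S^y)=\sum_{k<n}\Lambda^k\omega_k$. For an invariant measure on the product $\Omega^n$, let $\bar\nu$ be the average of its $n$ marginals. Subadditivity and affinity of entropy give $h(\pi_VS)\le nh_{\bar\nu}(V)$. By the variational principle, the topological entropy of any symbolic factor of $\Omega^n$ is attained by the image of such a measure.

*Case 1: $g_1=\log b$.* By the counting in (2), the factor $[\Lambda^{-n}S]$ has topological entropy at most $ng_2+O(1)$. It confines each coordinate of the point of $X$ to an $O(a^{-n})\times O(b^{-n})$ rectangle. Such a rectangle is covered by $O((a/b)^n)$ squares of side $a^{-n}$. By (1),
$$\overline{\mathrm{mdim}}_MX\le\frac{g_2+\log(a/b)}{\log a},$$
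which is (13).

*Case 2: $g_1<\log b$.* Now $g_1$ is the topological entropy of the $y$-projection of $\Omega$. Every invariant measure has $h_y<\log b$ and $h\le h_x+h_y$, so $\Psi_2=\min\{h,h_y+\log a\}$. Hence the factor $([a^nS^x],S^y)$ has topological entropy at most $ng_2+O(1)$.

Specify in addition the $y$-digits of the levels $n\le k<n\log a/\log b$. This costs entropy at most $n(\log a/\log b-1)g_1+O(1)$, and determines each coordinate to within $O(a^{-n})$. Dividing by $n\log a$ gives (13). ∎

## 8. Proof of Theorem D

Let $\Sigma$ be the two-dimensional subshift of all digit expansions $w=(w_{l,k})$ of points of $X$. Here $l$ is the coordinate and $k\ge0$ is the level, or row. Invariant measures on $X$ lift to $\Sigma$. The entropies in the theorem are unchanged by lifting, since $N$ coordinates of a point have at most $2^{rN}$ expansions.

The functional in the theorem is affine and upper semicontinuous on the invariant measures of $\Sigma$. So it attains its maximum $s$ at an ergodic measure.

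**Upper bound.** Let $\Lambda=\mathrm{diag}(1/b_1,\dots,1/b_r)$ and
$$\Omega^{(n)}=\Big\{\sum_{k<n}\Lambda^{k+1}w_{\cdot,k}:w\in\Sigma\Big\}.$$
Then $X$ is contained in the image of $X(\Lambda^n,\Omega^{(n)})$ under reduction modulo $1$, which is $1$-Lipschitz. Proposition 6.1, for the chain consisting of $\mathbb R^r$ and the $F_i$, gives
$$\overline{\mathrm{mdim}}_HX\le\max_{\nu\in M(\Omega^{(n)})}\sum_{i=1}^r\Big(\frac1{\log b_i}-\frac1{\log b_{i+1}}\Big)\frac{h(\rho_i\nu)}n.$$
Lift maximizers $\nu_n$ to $\sigma$-invariant measures on $\Sigma$, and average their first $n$ vertical shifts. Misiurewicz's argument, applied to rows, shows that a subsequential limit $\mu$ satisfies $h(\rho_i\mu;\sigma,T)\ge\limsup h(\rho_i\nu_n)/n$ along that subsequence, for each $i$. Hence $\overline{\mathrm{mdim}}_HX\le s$.

**Lower bound.** Take an ergodic maximizer $\mu$ and extend it to a stationary field on $\mathbb Z^2$. Order the sites by $(l',k')\prec(l,k)$ if $k'>k$, or if $k'=k$ and $l'<l$. Put
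$$I_i(g)=-\log\mu\big(\rho_iw_g\mid\rho_iw_{g'},\ g'\prec g\big).$$
This is a stationary integrable field with mean $h(\rho_i\mu;\sigma,T)$.

Fix $\varepsilon>0$. The row averages $f_{i,N}=N^{-1}\sum_{0\le l<N}I_i(l,0)$ converge in $L^1$ to a $\sigma$-invariant function $f_i$. By ergodicity, the vertical Birkhoff averages of $f_i$ converge almost surely to $h(\rho_i\mu;\sigma,T)$. Apply the maximal ergodic inequality to $|f_{i,N}-f_i|$. We obtain $n_0$ such that, for every large $N$, with probability at least $3/4$,
$$\Big|\frac1{Nn}\sum_{0\le l<N,\ 0\le k<n}I_i(l,k)-h(\rho_i\mu;\sigma,T)\Big|\le\varepsilon\qquad\text{for all }i\text{ and all }n\ge n_0.\tag{14}$$

Given an integer $m$, assign type $i(g)=i$ to the sites $g=(l,k)$ with $0\le l<N$ and $m/\log b_{i+1}\le k<m/\log b_i$. Let $\mathcal C_m(w)$ be the cylinder specifying $\rho_{i(g)}w_g$ at all these sites.

Write $\mu(\mathcal C_m(w))=\prod_gq_g$, where $q_g$ is the conditional probability of the symbol specified at $g$, given the earlier specified symbols. Types are nondecreasing along $\prec$. So the $\sigma$-algebra generated by $(\rho_{i(g)}w_{g'})_{g'\prec g}$ determines all earlier factors $q_{g'}e^{I_{i(g')}(g')}$. Given this $\sigma$-algebra, the factor $q_ge^{I_{i(g)}(g)}$ has expectation at most $1$. Hence
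$$\mathbb E\Big[\mu(\mathcal C_m(w))\exp\sum_gI_{i(g)}(g)\Big]\le1.$$

By Markov's inequality, the integrand exceeds $e^{\varepsilon Nm}$ with probability at most $e^{-\varepsilon Nm}$. Sum over $m\ge m_0$ and combine with (14). On an event of probability at least $1/2$,
$$\mu(\mathcal C_m(w))\le e^{-Nm(s-O(\varepsilon))}\qquad\text{for all }m\ge m_0,$$
with $m_0$ independent of $N$.

These cylinders correspond to grid boxes whose sides are all comparable to $e^{-m}$. So a $\|\cdot\|_N$-ball of radius $e^{-m}$ meets at most $C^N$ of them. Increase $m_0$ so that $C\le e^{\varepsilon m_0}$. Then (MD) gives $\underline{\mathrm{mdim}}_HX\ge s-O(\varepsilon)$, and we let $\varepsilon\to0$. ∎
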